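\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\CW}{\mathcal W}
\newcommand{\CS}{\mathcal S}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CR}{\mathcal R}
\newcommand{\DZ}{\mathbb Z}
\newcommand{\T}{\tilde T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}

\begin{document}

\title{Soergel's conjecture for right-angled Coxeter systems}
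\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider right-angled Coxeter systems without three pairwise commuting
generators and determine the reflection faithful representations for which
Soergel's conjecture holds. The criterion is explicit and valid in every
characteristic $\neq2$. For universal systems it is empty, which is Fiebig's
theorem. We deduce the conjecture for the generic orthogonal representation in
every odd characteristic. Then we give a counterexample to the conjecture over
the rational numbers, and show that a right-angled system satisfies it for all
complex reflection faithful representations if and only if it is a product of
universal systems.
\end{abstract}
\maketitle

\section{Introduction}

The Kazhdan--Lusztig basis depends on nothing but a Coxeter system, whereas its
categorification by bimodules requires the choice of a representation. The
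purpose of this article is to determine, for a large class of Coxeter systems,
how much this choice matters.

Let $V$ be a reflection faithful representation of a Coxeter system $(\CW,\CS)$
over an infinite field $k$ of characteristic $\neq2$. Soergel \cite{Soe} attaches
to each $x\in\CW$ an indecomposable bimodule $B_x$ over the polynomial functions
on $V$. He conjectures, at least for $k=\mathbb C$, that its class in the Hecke
algebra is the Kazhdan--Lusztig element $C_x$. Fiebig \cite{Fie} proved this for
universal Coxeter systems, for all $V$ and $k$. Elias and Libedinsky \cite{EL}
extended his result to a criterion for arbitrary realizations of universal
systems. Elias and Williamson \cite{EW} proved the conjecture for all Coxeter
systems and for real representations with a positivity property. Their theorem
does not cover other representations, nor positive characteristic.

We call a right-angled Coxeter system \emph{two-dimensional} if no three
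distinct simple reflections commute pairwise. There is one such system for each
finite graph without triangles, the edges being the commuting pairs. Graphs
without edges give the universal systems, and cycles of length $\geq5$ give the
reflection groups of the right-angled hyperbolic polygons.

Our main result, Theorem \ref{main}, is a necessary and sufficient condition on
the Cartan matrix of $V$ for the conjecture to hold for a two-dimensional
system. A first order linear recursion attaches vectors $\gamma_j\in V$ to
certain reduced words. The condition says that specified simple roots do not
vanish on these vectors, and that certain quantum numbers formed from such
values are non-zero. Each of the words begins with two commuting letters, so
for a universal system there is nothing to check and we recover Fiebig's
theorem.

The criterion has consequences in both directions. The conjecture holds for the
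generic orthogonal representation of every two-dimensional system in every
characteristic $\neq2$ (Theorem \ref{generic}). On the other hand it fails for
a reflection faithful representation of dimension four over $\mathbb Q$, and
over every extension field (Theorem \ref{counter}). So
\cite[Vermutung 1.13]{Soe} is false as stated, even for $k=\mathbb C$. I know of
no earlier counterexample in characteristic zero. We also obtain a converse to
Fiebig's theorem for right-angled systems of any dimension (Theorem
\ref{converse}), and we show that Theorem \ref{generic} needs some bound on the
dimension (Proposition \ref{high}).

For the proof we cut an element of $\CW$ at the places where two letters
commute. We compute the products of the Kazhdan--Lusztig elements of the pieces
in Section \ref{comb}, extending Dyer's formula \cite{Dy} for universal systems.
Each product has at most two terms, so the corresponding bimodule splits if and
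only if a single scalar is non-zero. These scalars are computed in Section
\ref{split}. We use Williamson's singular bimodules \cite{Wil} and Wenzl's
recursion for projectors \cite{Wen}. For universal systems, the use of the
recursion is due to Elias and Libedinsky, and the use of singular bimodules goes
back to unpublished work of Libedinsky (cf.~\cite{EL}).

\section{Special bimodules}

\subsection{Reflection representations}
Let $(\CW,\CS)$ be a Coxeter system with $\CS$ finite, and let $k$ be an infinite
field of characteristic $\neq2$. We write $l$ for the length function and
$\CL(x),\CR(x)\subset\CS$ for the left and right descent sets. The notation
$x\cdot y$ indicates that $l(xy)=l(x)+l(y)$.

Let $V$ be a \emph{reflection faithful} representation, i.e.~a faithful, finite
dimensional representation in which the elements with a fixed space of
codimension one are exactly the conjugates of the elements of $\CS$. Distinct
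reflections then have distinct fixed spaces and distinct $(-1)$-eigenspaces
(\cite[Lemma 2.2]{Fie}). For $s\in\CS$ choose $\alpha_s\in V^*$ and
$\alpha_s^\vee\in V$ with $s(\gamma)=\gamma-\alpha_s(\gamma)\alpha_s^\vee$, and set
\[
a_{st}=\alpha_t(\alpha_s^\vee).
\]
Then $a_{ss}=2$, and $a_{st}=0$ if $s$ and $t$ are distinct and commute.

Let $S$ be the symmetric algebra of $V^*$, with $\deg V^*=2$, and let
$\partial_s(f)=(f-sf)/\alpha_s$. The letters $I,J,K$ always denote sets of pairwise
commuting simple reflections. We let $w_I$, $\pi_I$ and $\partial_I$ be the
products of the $s$, $\alpha_s$ and $\partial_s$ with $s\in I$. The ring $S$ is
free over the invariants $S^I$ with basis $\{\pi_K\}_{K\subset I}$. The dual basis
for the form $\partial_I(ff')$ is $\{2^{-|I|}\pi_{I\setminus K}\}$. We denote
these two bases by $\{g\}$ and $\{g^\vee\}$. The element
$\sum g\otimes g^\vee\in S\otimes_{S^I}S$ commutes with $S$, and
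$\sum gg^\vee=\pi_I$.

\subsection{The conjecture}
Let $\CH$ be the Hecke algebra over $\DZ[v,v^{-1}]$, with standard basis $\T_x$
and $\T_s^2=1+(v^{-1}-v)\T_s$. Let $C_x=\sum h_{y,x}\T_y$ be the Kazhdan--Lusztig
element, denoted by $C'_x$ in \cite{Fie,KL,Soe}. It is self-dual, $h_{x,x}=1$, and
$h_{y,x}\in v\DZ[v]$ for $y\ne x$. Let $\mu(y,x)$ be the coefficient of $v$ in
$h_{y,x}$. We use the following standard facts (cf.~\cite{KL}).
\begin{itemize}
\item[(H1)] If $xs>x$, then $C_xC_s=C_{xs}+\sum_{ys<y}\mu(y,x)C_y$.
\item[(H2)] If $xs<x$, then $C_xC_s=(v+v^{-1})C_x$, and $h_{y,x}=vh_{ys,x}$ for
$ys>y$.
\item[(H3)] A self-dual element of $\bigoplus\DZ[v]\T_y$ that is congruent to
$\sum n_y\T_y$ modulo $v$, with $n_y\in\DZ$, equals $\sum n_yC_y$.
\end{itemize}

Set $B_s=S\otimes_{S^s}S\{1\}$, with $1\otimes1$ in degree $-1$. A
\emph{special bimodule} is a finite direct sum of shifted direct summands of
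tensor products of the $B_s$. The Krull--Schmidt theorem holds for finitely
generated graded bimodules, and Soergel proves the following
(\cite[Theorems 1.10 and 5.15, Section 6]{Soe}).
\begin{itemize}
\item[(S1)] The split Grothendieck ring of the special bimodules is isomorphic
to $\CH$, with $[B_s]=C_s$ and $[S\{1\}]=v$.
\item[(S2)] The tensor product along a reduced expression of $x$ has a unique
indecomposable summand $B_x$ with $x$ in its support. It depends only on $x$. Up
to shift, the $B_x$ are all the indecomposable special bimodules.
\item[(S3)] Suppose $[B]=\sum n_yC_y$ and $[B']=\sum n'_yC_y$ with
$n_y,n'_y\in\DZ$. Then there are no non-zero homomorphisms $B\to B'$ of negative
degree, and those of degree zero form a space of dimension $\sum n_yn'_y$.
\end{itemize}
We call $x$ \emph{good} if $[B_x]=C_x$. By (S2) and (S3) this holds as soon as some
special bimodule has class $C_x$. If $x$ is good, then so is $x^{-1}$. Goodness of
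$x$ can be tested in any standard parabolic subgroup containing $x$, acting on
the same space $V$.

\begin{conjecture}[{\cite[Vermutung 1.13]{Soe}, \cite[Conjecture 8.3]{Fie}}]
\label{conj}
Every $x\in\CW$ is good.
\end{conjecture}

\begin{remarks}
(1) Fiebig states the conjecture for the projective objects of an exact
category or, equivalently, for Braden--MacPherson sheaves. By
\cite[Theorem 6.3]{Fie} these correspond to the special bimodules, so our
results apply to them as well.

(2) Apart from the cases named in the introduction, Elias and Thomas \cite{ET}
prove that the spherical elements are good for the $q$-deformed representation
of affine type $A$, in characteristic zero and for $q$ not a root of unity.
\end{remarks}

\subsection{Singular bimodules}
We need a small part of the theory of \cite{Wil}, which is elementary in our
situation. For a finitely generated graded $S^I$-$S^J$-bimodule $M$ set
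$M^\sharp=S\otimes_{S^I}M\otimes_{S^J}S$. We say that $M$ is \emph{of type
$(I,J)$} if $M^\sharp$ is special, and we call $[M^\sharp]$ its \emph{class}. We
consider such bimodules up to shift and their classes up to a power of $v$. Maps
are homogeneous of arbitrary degree.

If $M$ and $N$ are of types $(I,J)$ and $(J,K)$, then $M^\sharp\otimes_SN^\sharp$ is
a sum of $2^{|J|}$ shifted copies of $(M\otimes_{S^J}N)^\sharp$. So
$M\otimes_{S^J}N$ is of type $(I,K)$, and its class is
\begin{equation}\label{tensor}
(v+v^{-1})^{-|J|}[M^\sharp][N^\sharp].
\end{equation}

\begin{lemma}\label{descent}
Let $x$ be good, $I\subset\CL(x)$ and $J\subset\CR(x)$. Up to isomorphism and
shift there is a unique bimodule $M_x$ of type $(I,J)$ and class $C_x$.
\end{lemma}

\begin{proof}
Set $A=S^I\otimes_kS^J$ and $A'=S\otimes_kS$. Let $M$ be an indecomposable summand
of the restriction of $B_x$ to $A$. Up to shift, $M^\sharp$ is a summand of
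$B_{w_I}\otimes_SB_x\otimes_SB_{w_J}$, so by (H2) it is a sum of shifted copies of
$B_x$. Let $E$ be the graded endomorphism ring of $M$. That of $M^\sharp$ is
$E'=E\otimes_AA'$. The degree zero part of $E'/A'_+E'=E/A_+E$ is local. The ideal
$A'_+E'$ contains no non-zero idempotent, since the grading of $E'$ is bounded
below. Hence $M^\sharp$ is indecomposable, which proves existence.

Any bimodule $M$ of class $C_x$ is indecomposable, and the restriction of
$M^\sharp$ to $A$ is a sum of shifted copies of $M$. This proves uniqueness.
\end{proof}

\begin{lemma}\label{splitting}
Let $Y$ be of type $(I,J)$ and class $C_x+C_y$, where $x\neq y$, $y$ is good, and
$I$ and $J$ consist of left and right descents of both elements. Let
$\iota\colon M_y\to Y$ and $\varphi\colon Y\to M_y$ be non-zero maps whose degrees
add up to zero. Then $\varphi\iota$ is a scalar. It is non-zero if and only if
$x$ is good, and in this case $\ker\varphi\cong M_x$.
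\end{lemma}

\begin{proof}
Normalize the shifts such that $M_y^\sharp=B_y$ and $[Y^\sharp]=C_x+C_y$. The
functor $\sharp$ is faithful. By (S3), $\iota^\sharp$ and $\varphi^\sharp$ have
degree zero and span the respective spaces of maps of degree zero, and their
composition is a scalar. If it is non-zero, then $\ker\varphi$ is a summand of
class $C_x$. If $x$ is good, then $Y^\sharp\cong B_x\oplus B_y$, so the scalar is
non-zero.
\end{proof}

\subsection{Invariant forms and traces}
Let $Q$ be the quotient field of $S$. For a special bimodule $B$ we have
$Q\otimes_SB=B\otimes_SQ=\bigoplus_yB_Q^y$, where $bf=y(f)b$ for $b\in B_Q^y$. The
dimension of $B_Q^y$ is the coefficient of $\T_y$ in $[B]$ at $v=1$, as both
numbers define ring homomorphisms $\CH\to\DZ[\CW]$ that agree on the $C_s$. For an
endomorphism $\theta$ of $B$ set
\[
\str(\theta)=\sum_y(-1)^{l(y)}\operatorname{tr}(\theta|B_Q^y),
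\]
where the traces refer to the left action of $Q$. Clearly
$\str(\theta\theta')=\str(\theta'\theta)$ for maps in opposite directions. We
regard $F\in S$ as an endomorphism by multiplication \emph{from the right}.

Let $\chi_x\in\DZ[\CW]$ be the image of $C_x$ under the ring homomorphism
$v\mapsto1$, $\T_y\mapsto(-1)^{l(y)}y$. So $\chi_s=1-s$ acts on $S$ as
$\alpha_s\partial_s$. If $x$ is good, then $\str(F)=\chi_x(F)$ on $B_x$.

A \emph{left form} on an $S^I$-$S^J$-bimodule $M$ is a homogeneous, symmetric,
perfect $S^I$-bilinear form $\langle\,,\rangle_l\colon M\times M\to S^I$ for which
$S^J$ acts by self-adjoint operators. \emph{Right forms} $\langle\,,\rangle_r$ are
defined in the same way with the sides interchanged. We denote by $\overline M$
the $S^J$-$S^I$-bimodule obtained from $M$ by interchanging the two actions and
the two forms.

\begin{lemma}\label{trace}
Let $x$ be good and let $M=M_x$ be of type $(I,J)$. Then $M$ has a left and a
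right form with the following properties, which also hold for $\overline M$.
\begin{enumerate}
\item $\deg\langle\,,\rangle_l-\deg\langle\,,\rangle_r=2|J|-2|I|$.
\item Let $\{m_i\}$ and $\{m_i^\vee\}$ be dual bases for the right form. For each
endomorphism $\theta$ of $M$ and each $F\in S$ we have
\[
\pi_I\sum_i\langle\theta(m_i)\partial_J(F),m_i^\vee\rangle_l=\str(\theta^\sharp F).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Forms on $M$ induce forms on $M^\sharp$ by
\begin{equation}\label{induced}
\begin{split}
\langle f\otimes m\otimes h,f'\otimes m'\otimes h'\rangle_l
 &=ff'\langle m\,\partial_J(hh'),m'\rangle_l,\\
\langle f\otimes m\otimes h,f'\otimes m'\otimes h'\rangle_r
 &=\langle\partial_I(ff')m,m'\rangle_r\,hh'.
\end{split}
\end{equation}
For $M=S^s$ this gives two forms of degree zero on $B_s$. On tensor products we
set $\langle a\otimes b,a'\otimes b'\rangle_l=\langle a\langle b,b'\rangle_l,a'\rangle_l$
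and $\langle a\otimes b,a'\otimes b'\rangle_r=\langle\langle a,a'\rangle_rb,b'\rangle_r$.
For a tensor product $B$ of bimodules $B_s$, the spaces $B_Q^y$ are mutually
orthogonal for both forms, since $V$ is faithful. Moreover,
\begin{equation}\label{sign}
\langle b,b'\rangle_l=(-1)^{l(y)}y\langle b,b'\rangle_r\quad\text{for }b,b'\in B_Q^y.
\end{equation}
Indeed, this rule is preserved by tensor products. For $B_s$ the two components
are spanned by the vectors $\alpha_s\otimes1\pm1\otimes\alpha_s$, whose squares
are $\pm4\alpha_s$ for both forms.

Let $B$ belong to a reduced expression of $x$. Its summand $B_x$ is isomorphic to
its left and to its right dual, because $B$ is and no other summand has $x$ in
its support. The two forms are non-zero on $B_x$, as one sees on $B_Q^x$. They are
perfect on $B_x$, because its endomorphisms of degree zero are scalars.

The bimodule $M$ is a summand of a restriction of $B_x$, so it is free on both
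sides. Let $DM$ be its dual over $S^J$. The second formula in \eqref{induced}
identifies $(DM)^\sharp$ with the right dual of $M^\sharp$. So $DM\cong M$ up to
shift, by Lemma \ref{descent}. The resulting pairing on $M$ induces a perfect
pairing on $B_x$. After rescaling, this is the right form constructed above. In
particular, the pairing on $M$ is symmetric. The left form is obtained in the
same way. Both forms on $B_x$ have degree zero, which gives (1).

For dual right bases $\{b\}$, $\{b^\vee\}$ of $B_x$ and an endomorphism $\psi$, the
sum $\sum\langle\psi(b),b^\vee\rangle_l$ does not depend on the bases. Using bases
of the $(B_x)_Q^y$ and \eqref{sign} we find that it equals $\str(\psi)$. Using the
bases $g\otimes m_i\otimes1$ and $g^\vee\otimes m_i^\vee\otimes1$, and
$\psi=\theta^\sharp F$, we get (2). Finally, \eqref{sign} is symmetric in left and
right, so the same argument applies to $\overline M$.
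\end{proof}

\section{Products in right-angled Hecke algebras}\label{comb}

\subsection{Heaps}
From now on $(\CW,\CS)$ is \emph{right-angled}: two distinct simple reflections
either commute, and then we call them a \emph{pair}, or their product has
infinite order, and then we call them \emph{linked}.

We recall the standard description of reduced words (cf.~\cite{Dav,Ste}). A word
is reduced if and only if any two occurrences of a letter $s$ are separated by a
letter linked to $s$. The \emph{heap} of $x$ is the set of positions in a reduced
expression, with the partial order generated by $i\prec j$ whenever $i<j$ and
the two letters are equal or linked. The reduced expressions of $x$ correspond to
the linear extensions of the heap, and the factorizations $x=x'\cdot x''$ to its
lower sets. The sets $\CL(x)$ and $\CR(x)$ label the minimal and the maximal
elements. The two letters of a covering relation are linked, and the letters of
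an antichain are distinct and commute.

\emph{Until the end of Section \ref{secmain} we assume that $(\CW,\CS)$ is
two-dimensional.} Then antichains have at most two elements. An antichain with
two elements is called a \emph{square} of $x$. Every other element of the heap
lies either below or above a member of the square. So the squares correspond
bijectively to the factorizations $x=x'\cdot w_K\cdot x''$ in which $K$ is a pair.

\subsection{Gluing along a pair}
Let $K$ be a pair. Each letter outside $K$ is linked to a letter in $K$. Hence, if
the lengths add in $x'\cdot w_K$ and in $w_K\cdot y'$, then they add in
$x'\cdot w_K\cdot y'$. For $x=x'\cdot w_K$ and $y=w_K\cdot y'$ we set
\[
x*y=x'\cdot w_K\cdot y'.
\]
So $x*y$ is defined whenever $\CR(x)=\CL(y)$ is a pair.

\begin{lemma}\label{product}
If $\CR(x)=\CL(y)$ is a pair, then
\[
C_xC_y=(v+v^{-1})^2\sum C_{x'w_Ky'},
\]
where the sum runs over all $(x',K,u,y')$ such that $K$ is a pair,
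$x=x'\cdot w_K\cdot u$ and $y=u^{-1}\cdot w_K\cdot y'$.
\end{lemma}

\begin{proof}
We use the decomposition into creation, diagonal and annihilation operators
from \cite{Cas}. Set $\xi=v^{-1}-v$. Left multiplication by $\T_s$ is
$P_s^++\xi P_s^0+P_s^-$. Here $P_s^+\T_y=\T_{sy}$ if $sy>y$, while $P_s^0\T_y=\T_y$
and $P_s^-\T_y=\T_{sy}$ if $sy<y$, and all other values are zero. The operators
for the two members of a pair commute. If $s$ and $t$ are linked, then
$P_s^iP_t^j=0$ unless $i=+$ or $j=-$.

So $\T_x$ acts as a sum over the markings of the heap of $x$ by $+,0,-$. The two
members of a covering relation are adjacent in some reduced expression. Hence
in a non-zero term everything below an element marked $+$ or $0$ is marked $+$.
Such markings correspond to the factorizations $x=x'\cdot w_K\cdot u$ with
$|K|\leq2$. The corresponding term sends $\T_y$ to $\xi^{|K|}\T_{x'w_Ky'}$ if
$y=u^{-1}\cdot w_K\cdot y'$ and the lengths add in $x'w_Ky'$, and to zero otherwise.

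It follows, for arbitrary $x$ and $y$, that $v^2\T_x\T_y$ and hence $v^2C_xC_y$ lie in
$\bigoplus\DZ[v]\T_z$ and are congruent modulo $v$ to $\sum\T_{x'w_Ky'}$, summed as
in the statement. Under our hypothesis (H2) shows that
$C_xC_y=(v+v^{-1})^2E$ for a self-dual $E\in\CH$. As $v^2C_xC_y=(1+v^2)^2E$, we can
apply (H3) to $E$.
\end{proof}

\begin{definition}
A \emph{bridge} is an element $p$ with exactly two squares such that $\CL(p)$ and
$\CR(p)$ are pairs.
\end{definition}

The squares of a bridge are its two minimal and its two maximal elements. So
Lemma \ref{product} gives the following. Rules of this shape occur in the based
rings of lowest two-sided cells studied by Xie \cite{Xie} and Gao
\cite[Proposition 4.2]{Gao}.

\begin{corollary}\label{glue}
Let $\CR(x)=\CL(y)$ be a pair, and suppose that $y$ is a bridge or has only one
square. Then
\[
\frac{C_xC_y}{(v+v^{-1})^{2}}=
\begin{cases}
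C_{x*y}+C_z&\text{if $y$ is a bridge and $x=z*y^{-1}$,}\\
C_{x*y}&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\subsection{Rays}
The next lemma is the argument of \cite[Proposition 8.2]{Fie}.

\begin{lemma}\label{step}
Suppose that $r\in\CS$ is linked to $t\in\CR(x)$. Then $C_xC_r=C_{xr}+C_{xt}$ if
$r\in\CR(xt)$, and $C_xC_r=C_{xr}$ otherwise.
\end{lemma}

\begin{proof}
We have $xr>x$. If $yr<y$, then $yt>y$, so $h_{y,x}=vh_{yt,x}$. Hence $\mu(y,x)$ is
$1$ if $y=xt$ and $0$ otherwise. Now use (H1).
\end{proof}

\begin{definition}
A \emph{ray} is a sequence $(s;t_0,\dots,t_n)$, $n\geq0$, in which consecutive
$t_j\in\CS$ are linked and one of the following holds:
\begin{enumerate}
\item $s=e$;
\item $\{s,t_0\}$ is a pair, $s$ is linked to $t_1$ if $n\geq1$, and $s\neq t_2$ if
$n\geq2$.
\end{enumerate}
In the second case the ray is called \emph{wide}. We set $x_{-1}=s$ and
$x_j=st_0\cdots t_j$, and we call $x_n$ the \emph{end} of the ray. We set
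$\epsilon_j=1$ if $j\geq1$ and $t_{j+1}=t_{j-1}$, and $\epsilon_j=0$ otherwise.
\end{definition}

These expressions are reduced, and $\CR(x_j)=\{t_j\}$ for $j\geq1$. The ends of
rays are the elements $\neq e$ without squares and the elements whose only square
consists of minimal elements. Lemma \ref{step} gives Dyer's recursion
\begin{equation}\label{dyer}
C_{x_j}C_{t_{j+1}}=C_{x_{j+1}}+\epsilon_jC_{x_{j-1}}.
\end{equation}
As $\epsilon_j$ does not depend on $s$, we deduce
\begin{equation}\label{widen}
C_{x_j}=C_sC_{t_0\cdots t_j}.
\end{equation}

\begin{lemma}\label{cut}
For each $z\neq e$ one of the following holds:
\begin{enumerate}
\item $z$ or $z^{-1}$ is the end of a ray;
\item $z$ is a bridge;
\item $z=x*y$, where $x$ and $y$ are shorter than $z$, and $y$ is a bridge or has
only one square.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then $z$ has a square that does not consist of two maximal
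elements. So there is a factorization $z=x'\cdot w_K\cdot y'$ with a pair $K$ and
$y'\neq e$. Choose one with $l(y')$ minimal, and set $y=w_Ky'$. Apart from its
initial square, $y$ can only have a square of maximal elements. So $y$ is a bridge
or has only one square. If $x'\neq e$ we get (3), and otherwise we get (2).
\end{proof}

\subsection{Bridges}
Let $p$ be a bridge, $I=\CL(p)$ and $J=\CR(p)$. Suppose that its two squares have an
element in common. This element is incomparable with all others, so it forms a
square with each of them. Hence $p=stt'$, where $t$ and $t'$ are linked and commute
with $s$. We call such a bridge \emph{short}. We have $C_p=C_sC_tC_{t'}$, so short
bridges are good.

All other bridges are called \emph{long}. The heap of a long bridge consists of
$I$, above it a possibly empty chain, and above both of these $J$. So
\[
p=st_0t_1\cdots t_mb,\qquad m\geq1,\quad I=\{s,t_0\},\quad J=\{t_m,b\}.
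\]
We can and always do name the elements of $I$ and $J$ such that
\begin{equation}\label{normal}
\begin{gathered}
s\neq t_2\text{ and }b\neq t_{m-2}\quad\text{if }m\geq2,\\
t_0=t_2\quad\text{if $m=2$ and $I\cap J\neq\emptyset$.}
\end{gathered}
\end{equation}
Then $(s;t_0,\dots,t_m)$ and $(b;t_m,\dots,t_0)$ are wide rays. The notation $x_j$
refers to the first one. Both $t_m$ and $b$ are linked to all of $\CR(x_{m-1})$.

We call $p$ \emph{exceptional} if $I=J$, $m=2j+1$ with $j\geq1$, and $t_i=t_{m-i}$
for $1\leq i<j$. In this case $p=x_jt_{j+1}x_{j-1}^{-1}$. We set $\epsilon(p)=1$ if
$p$ is exceptional and $\epsilon(p)=0$ otherwise.

\begin{proposition}\label{longbridge}
For a long bridge $p$ we have $C_{x_m}C_b=C_p+\epsilon(p)C_{w_I}$.
\end{proposition}

\begin{proof}
We first write $C_{x_n}$ as a sum over paths. A \emph{path} is a sequence
$y_0,\dots,y_n$ in $\CW$ with $t_i\in\CR(y_i)$. It starts at $y_0=st_0$ with weight
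$1$, or at $y_0=t_0$ with weight $v$. Each step is of one of the following kinds:
\begin{itemize}
\item[(U)] $y_{i+1}=y_it_{i+1}$, of weight $1$;
\item[(D)] $y_{i+1}=y_it_i$, of weight $1$, allowed if $t_{i+1}\in\CR(y_it_i)$;
\item[(X)] $y_{i+1}=y_it_it_{i+1}$, of weight $v$, allowed if
$t_{i+1}\notin\CR(y_it_i)$.
\end{itemize}
The weight of a path is the product of these weights. A path is
\emph{admissible} if there is no $i$ with $\epsilon_i=1$ such that $y_i$ is entered
by (U) and left by (D). We claim that
\begin{equation}\label{paths}
C_{x_n}=\sum_{\text{admissible paths}}\text{weight}\cdot(\T_{y_n}+v\T_{y_nt_n}).
\end{equation}
This is clear for $n=0$. Recall that $\T_yC_t=\T_{yt}+v^{\pm1}\T_y$, with the
positive sign if $yt>y$. So multiplying the right hand side by $C_{t_{n+1}}$
extends each admissible path by all allowed steps. An extension is inadmissible
precisely if $\epsilon_n=1$ and it consists of an admissible path
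$y_0,\dots,y_{n-1}$ followed by (U) and (D), which lead back to $y_{n-1}$. Hence the
right hand sides satisfy the recursion \eqref{dyer}, and the claim follows.

By (H1) we have to find the $y$ with $yb<y$ and $\mu(y,x_m)\neq0$. If $yt_m>y$, then
$y=x_{m-1}$ by (H2), and $b$ is not a descent of this element. So we can assume
$\CR(y)=J$. Then $\mu(y,x_m)$ is the number of admissible paths of weight $v$ with
$y_m=y$. Consider such a path, and let $i\leq m$ be minimal such that all steps
after $y_i$ are of kind (D). As $t_{m-1}$ is linked to both elements of $J$, we have
\[
y_n=y\cdot t_{m-1}\cdots t_n\quad\text{and}\quad\CR(y_n)=\{t_n\}
\qquad\text{for }i\leq n<m.
\]
From $l(y_0)\leq2\leq l(y)$ we get $i\geq1$.

Suppose that $y_i$ is entered by (U). Then $t_{i-1}\in\CR(y_it_i)$. For $i=m$ this is
impossible, since $\CR(yt_m)$ contains $b$, which is linked to $t_{m-1}$. For $i<m$ it
means $t_{i-1}\in\CR(y_{i+1})$. Using $b\neq t_{m-2}$ in the case $i=m-1$, we get
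$t_{i-1}=t_{i+1}$, which contradicts admissibility.

So $y_i$ is entered by (X), and $y_0,\dots,y_{i-1}$ has weight $1$. By \eqref{paths}
the only admissible path of weight $1$ is $x_0,\dots,x_{i-1}$. We conclude that
\[
y_it_i=x_{i-2}\quad\text{and}\quad t_i\notin\CR(x_{i-2}).
\]
Suppose $i=m$. Then $b\in\CR(x_{m-2})$ and $t_m\notin\CR(x_{m-2})$. For $m=1$ this is
impossible as $b$ is linked to $s$, and for $m\geq2$ it is excluded by
\eqref{normal}. Hence $i<m$ and $x_{i-2}=y\cdot t_{m-1}\cdots t_{i+1}$. The element
$y$ ends with a square, and $x_{i-2}$ has no square other than an initial one. So
$i\geq2$, $y=w_I$, and $(t_1,\dots,t_{i-2})=(t_{m-1},\dots,t_{i+1})$. This means that
$p$ is exceptional and $m=2i-1$, so that the path is uniquely determined.

Conversely, let $p$ be exceptional and $m=2i-1$. Then $t_i$ is linked to all of
$\CR(x_{i-2})$, and $x_0,\dots,x_{i-1},x_{i-2}t_i,x_{i-2},\dots,x_0$ is an admissible
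path of weight $v$.
\end{proof}

\begin{definition}\label{turn}
A \emph{turn} of a wide ray $(s;t_0,\dots,t_j)$ with $j\geq1$ is a simple
reflection $r\notin\CR(x_{j-2})$ that is linked to $t_j$ and to all of
$\CR(x_{j-1})$.
\end{definition}

\begin{lemma}\label{exceptional}
If $r$ is a turn of $(s;t_0,\dots,t_j)$, then $p=x_jrx_{j-1}^{-1}$ is an exceptional
bridge and
\[
C_{x_j}C_rC_{x_{j-1}^{-1}}=C_p+C_{x_0}.
\]
Each exceptional bridge, or else its inverse, arises in this way.
\end{lemma}

\begin{proof}
The word $st_0\cdots t_jrt_{j-1}\cdots t_0s$ describes an exceptional bridge and
satisfies \eqref{normal}. We write it as $st_0\cdots t_mb$. Both $t_j$ and
$t_{j+1}=r$ are linked to $t_{j-1}=t_{j+2}$, so $\epsilon_j=\epsilon_{j+1}=0$. Hence
\eqref{dyer} gives $C_{x_m}=C_{x_j}C_{t_{j+1}\cdots t_m}$. The mirror images of
\eqref{widen} and of Lemma \ref{step} give
\[
C_{t_{j+1}\cdots t_m}C_b=C_{rx_{j-1}^{-1}}=C_rC_{x_{j-1}^{-1}}.
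\]
Now the formula follows from Proposition \ref{longbridge}.

For an arbitrary exceptional bridge, $t_{j+1}$ is a turn unless it lies in
$\CR(x_{j-2})$, which requires $j\geq2$. Inversion interchanges $t_j$ and $t_{j+1}$.
These are linked, so at most one of them lies in $\CR(x_{j-2})$.
\end{proof}

\section{Decompositions of bimodules}\label{split}

\subsection{The bimodules of a ray}
To a ray we attach scalars $\rho_j$, and to a wide ray also vectors $\gamma_j\in V$,
by the recursions
\begin{gather}
\rho_j=a_{t_jt_{j+1}}-\kappa_j,\qquad
\kappa_j=\begin{cases}\rho_{j-1}^{-1}&\text{if }\epsilon_j=1,\\
0&\text{if }\epsilon_j=0,\end{cases}\label{rho}\\
\gamma_0=\alpha_s^\vee,\qquad
\gamma_{j+1}=\rho_j\gamma_j+\alpha_{t_{j+1}}(t_j\gamma_j)\,\alpha_{t_j}^\vee.
\label{gamma}
\end{gather}
For example, $\gamma_1=a_{t_0t_1}\alpha_s^\vee+a_{st_1}\alpha_{t_0}^\vee$. The
following lemma shows that the definition makes sense.

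\begin{lemma}\label{rhononzero}
All $\rho_j$ are non-zero.
\end{lemma}

\begin{proof}
The recursion starts afresh whenever $\epsilon_j=0$, so we can assume that the
$t_j$ alternate between two letters. By induction,
$t_{j+1}\cdots t_1(\alpha_{t_0}^\vee)$ is a non-zero multiple of
$\alpha_{t_j}^\vee-\rho_j\alpha_{t_{j+1}}^\vee$ as long as
$\rho_0,\dots,\rho_{j-1}\neq0$. If $\rho_j=0$, then the distinct reflections $t_j$
and $t_{j+1}\cdots t_1t_0t_1\cdots t_{j+1}$ have the same $(-1)$-eigenspace, which is
impossible.
\end{proof}

\begin{proposition}\label{rays}
The end of a ray is good.
\end{proposition}

\begin{proof}
The construction is modelled on \cite{EL}, and we will use its notation again.
For a wide ray set $I=\{s,t_0\}$ and $M_0=S^{t_0}$. Otherwise set $I=\emptyset$ and
$M_0=S$. In both cases $M_0$ is of type $(I,\{t_0\})$ and class $C_{x_0}$.

Suppose that $M_j$ of type $(I,\{t_j\})$ and class $C_{x_j}$ is given. Set
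$N_j=M_j\otimes_{S^{t_j}}S$, identify $M_j$ with $M_j\otimes1$, and define
$\partial\colon N_j\to M_j$ by $m\otimes f\mapsto m\,\partial_{t_j}(f)$. As a bimodule
of type $(I,\{t_{j+1}\})$, $N_j$ has class $C_{x_j}C_{t_{j+1}}$. We will define an
idempotent endomorphism $e_j$ of this bimodule whose image $M_{j+1}$ has class
$C_{x_{j+1}}$. It gives rise to maps of $S^I$-$S$-bimodules
\begin{align*}
u_j&\colon N_j\to N_{j+1},& n&\mapsto\textstyle\sum e_j(ng)\otimes g^\vee,\\
d_j&\colon N_{j+1}\to N_j,& m\otimes f&\mapsto mf,
\end{align*}
where $g,g^\vee$ are the dual bases for $t_{j+1}$. Note that $\partial u_j=e_j$. We set
$\theta_j=d_ju_j$. Along with the construction we prove
\begin{equation}\label{theta}
\theta_j=\alpha_{t_{j+1}}-\kappa_ju_{j-1}d_{j-1},\qquad
\partial\theta_j|_{M_j}=\rho_j.
\end{equation}

If $\epsilon_j=0$, we take $e_j=1$, and \eqref{theta} is immediate. Let
$\epsilon_j=1$. Consider $\iota=u_{j-1}|_{M_{j-1}}\colon M_{j-1}\to N_j$ and
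$\varphi=\partial d_{j-1}\colon N_j\to M_{j-1}$. By induction,
$\varphi\iota=\rho_{j-1}\neq0$. By \eqref{dyer} and Lemma \ref{splitting} we can take
$e_j=1-\kappa_j\iota\varphi$. Since $\sum\partial(ng)\otimes g^\vee=n$ for
$n\in N_{j-1}$, we have $\sum\iota\varphi(ng)g^\vee=u_{j-1}d_{j-1}(n)$ for $n\in N_j$.
This is the first formula in \eqref{theta}. The second one follows, because
$\partial u_{j-1}d_{j-1}(m)=e_{j-1}(m)=m$ for $m\in M_j$.
\end{proof}

\begin{lemma}\label{raytrace}
For a wide ray, $I=\{s,t_0\}$, a quadratic form $F\in S$ and $\lambda\in V^*$ we have
\begin{enumerate}
\item $\chi_{x_j}(F)=\pi_I\cdot(\partial_{t_j}F)(\gamma_j)$ for $j\geq0$,
\item $\str(\theta_{j-1}^\sharp\lambda)=\pi_I\cdot\lambda(\gamma_j)$ for $j\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$ both sides of (1) equal $\pi_I\partial_I(F)$. Suppose that the formulas
hold up to $j$. We have
$\partial_{t_j}(\alpha_{t_{j+1}}\lambda)=a_{t_jt_{j+1}}\lambda+\lambda(\alpha_{t_j}^\vee)\,t_j(\alpha_{t_{j+1}})$.
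Together with \eqref{theta} and the cyclicity of $\str$ this gives
\begin{equation}\label{inductive}
\str(\theta_j^\sharp\lambda)
=\chi_{x_j}(\alpha_{t_{j+1}}\lambda)-\kappa_j\pi_I\lambda(\gamma_j)
=\pi_I\lambda(\gamma_{j+1}),
\end{equation}
which is (2) for $j+1$. Now take $\lambda=\partial_{t_{j+1}}F$. From \eqref{dyer} and
\eqref{inductive} we get
\begin{align*}
\chi_{x_{j+1}}(F)&=\chi_{x_j}(\alpha_{t_{j+1}}\lambda)-\epsilon_j\chi_{x_{j-1}}(F)\\
&=\pi_I\bigl(\lambda(\gamma_{j+1})+\kappa_j\lambda(\gamma_j)
-\epsilon_j\lambda(\gamma_{j-1})\bigr).
\end{align*}
If $\epsilon_j=1$, then $\lambda$ is $t_{j-1}$-invariant, so
$\lambda(\gamma_j)=\rho_{j-1}\lambda(\gamma_{j-1})$ by \eqref{gamma}. Hence the last
two terms cancel.
\end{proof}

\subsection{The bimodule of a bridge}

\begin{proposition}\label{bridges}
A bridge that is not exceptional is good. If $r$ is a turn of a wide ray
$(s;t_0,\dots,t_j)$, then $p=x_jrx_{j-1}^{-1}$ is good if and only if
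$\alpha_r(\gamma_j)\neq0$.
\end{proposition}

\begin{proof}
We know that short bridges are good, and for long bridges the first statement
follows from Propositions \ref{longbridge} and \ref{rays}.

For the second statement set $I=\{s,t_0\}$ and $N=N_{j-1}$. This is a bimodule of
type $(I,\emptyset)$ and class $C_{x_{j-1}}$. We endow it with the forms of Lemma
\ref{trace} and choose dual right bases $\{n_i\}$, $\{n_i^\vee\}$. By Lemma
\ref{exceptional}, the bimodule
\[
Y=N_j\otimes_SB_r\otimes_S\overline N
\]
of type $(I,I)$ has class $C_p+C_{w_I}$. Note that $M_{w_I}=S^I$. With the dual bases
$g,g^\vee$ for $r$, define $\iota\colon S^I\to Y$ and $\varphi\colon Y\to S^I$ by
\begin{gather*}
\iota(1)=\sum_{i,g}u_{j-1}(n_i)\otimes(g\otimes g^\vee)\otimes n_i^\vee,\\
\varphi\bigl(n\otimes(f\otimes f')\otimes n'\bigr)=\langle d_{j-1}(n)ff',n'\rangle_l.
\end{gather*}
These are maps of bimodules. They are non-zero, as $u_{j-1}$ and $d_{j-1}$ are
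non-zero and the forms are perfect. Their degrees add up to zero: $\theta_{j-1}$
and $\alpha_r$ contribute $2$ each, and the forms contribute $-4$. Lemmas
\ref{trace} and \ref{raytrace} give
\[
\varphi\iota(1)=\sum_i\langle\theta_{j-1}(n_i)\alpha_r,n_i^\vee\rangle_l
=\pi_I^{-1}\str(\theta_{j-1}^\sharp\alpha_r)=\alpha_r(\gamma_j).
\]
Now apply Lemma \ref{splitting}.
\end{proof}

\begin{definition}\label{delta}
For a long bridge $p=st_0\cdots t_mb$ set
\[
\delta(p)=\alpha_b(\gamma_m)-\epsilon(p).
\]
For a short bridge $p=stt'$ set $\delta(p)=a_{tt'}$.
\end{definition}

\begin{lemma}\label{dimension}
Let $p$ be a bridge, $I=\CL(p)$ and $J=\CR(p)$. Then
$\chi_p(F)=\delta(p)\,\partial_J(F)\,\pi_I$ for each quadratic form $F$. In
particular, $\delta(p)$ does not depend on the choices in \eqref{normal}.
\end{lemma}

\begin{proof}
For a short bridge,
$\chi_p(F)=\chi_t(\alpha_s\alpha_{t'})\partial_J(F)=a_{tt'}\partial_J(F)\pi_I$. For
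a long bridge, Proposition \ref{longbridge} gives
\[
\chi_p(F)=\chi_{x_m}(\alpha_b\partial_bF)-\epsilon(p)\partial_J(F)\pi_I.
\]
Now use Lemma \ref{raytrace} and
$\partial_{t_m}(\alpha_b\partial_bF)=\alpha_b\partial_J(F)$.
\end{proof}

\subsection{Alternating products of a bridge and its inverse}
Let $p$ be a bridge. Set $p_j=p$ for even $j$ and $p_j=p^{-1}$ for odd $j$. Define
\[
\sigma_0=\delta(p_0),\qquad\sigma_j=\delta(p_j)-\sigma_{j-1}^{-1},
\]
and stop if a term is zero.

\begin{proposition}\label{powers}
Let $p$ be a good bridge. Let $z_0$ be a good element with $\CR(z_0)=\CL(p)$ that is
not of the form $z*p^{-1}$, and set $z_{j+1}=z_j*p_j$. Then all $z_j$ are good if and
only if no $\sigma_j$ is zero.
\end{proposition}

\begin{proof}
This is Wenzl's argument \cite{Wen}. Set $I_j=\CL(p_j)$. Let $X_0=M_p$ be of type
$(I_0,I_1)$, endowed with the forms of Lemma \ref{trace}, and set
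$X_{j+1}=\overline{X_j}$. All tensor products below are taken over the rings
$S^{I_j}$. The left form of $X_j$ and the dual bases for its right form give maps
\[
\ev_j\colon X_j\otimes X_{j+1}\to S^{I_j},\qquad
\coev_j\colon S^{I_j}\to X_j\otimes X_{j+1},
\]
whose degrees add up to zero. Lemmas \ref{trace} and \ref{dimension}, applied to
$F=\pi_{I_{j+1}}$, show that $\ev_j\coev_j=\delta(p_j)$. The maps $\coev_j$ and
$\ev_{j\pm1}$ come from the same form, so they satisfy the triangle identities of
an adjunction. For an endomorphism $\psi$ of $M\otimes X_j$ set
\[
\Tr(\psi)=(1\otimes\ev_j)(\psi\otimes1)(1\otimes\coev_j)\in\End(M).
\]

If $z_j$ is good, let $Z_j=M_{z_j}$ be of type $(\emptyset,I_j)$. By \eqref{tensor}
and Corollary \ref{glue}, $Z_0\otimes X_0$ has class $C_{z_1}$, and $Z_j\otimes X_j$
has class $C_{z_{j+1}}+C_{z_{j-1}}$ for $j\geq1$.

Let $j\geq1$. Assume that $z_0,\dots,z_j$ are good, that
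$\sigma_0,\dots,\sigma_{j-2}$ are non-zero, and that there are maps
$f\colon Z_j\to Z_{j-1}\otimes X_{j-1}$ and $f'\colon Z_{j-1}\otimes X_{j-1}\to Z_j$ with
$f'f=1$ and $\Tr(ff')=\sigma_{j-1}$. For $j=1$ this holds with an isomorphism $f$. Set
\begin{align*}
\iota&=(f'\otimes1)(1\otimes\coev_{j-1})\colon Z_{j-1}\to Z_j\otimes X_j,\\
\varphi&=(1\otimes\ev_{j-1})(f\otimes1)\colon Z_j\otimes X_j\to Z_{j-1}.
\end{align*}
Their degrees add up to zero, and $\varphi\iota=\sigma_{j-1}$. The triangle
identities give $(\varphi\otimes1)(1\otimes\coev_j)=f$ and
$(1\otimes\ev_j)(\iota\otimes1)=f'$. So $\iota$ and $\varphi$ are non-zero, and
$\Tr(\iota\varphi)=f'f=1$. By Lemma \ref{splitting}, $z_{j+1}$ is good if and only if
$\sigma_{j-1}\neq0$. In this case $Z_{j+1}$ is the image of the idempotent
$1-\sigma_{j-1}^{-1}\iota\varphi$, and
\[
\Tr(1-\sigma_{j-1}^{-1}\iota\varphi)=\delta(p_j)-\sigma_{j-1}^{-1}=\sigma_j.
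\]
So our assumption holds for $j+1$.
\end{proof}

\section{Two-dimensional Coxeter systems}\label{secmain}

Write $c\in k$ as $c=(\zeta+\zeta^{-1})^2$ with $\zeta$ in an algebraic closure of
$k$. We call $c$ \emph{regular} if the quantum numbers
$[n]=\zeta^{n-1}+\zeta^{n-3}+\dots+\zeta^{1-n}$ are non-zero for all $n\geq2$. A
complex number is regular unless it equals $4\cos^2(\pi i/n)$ for integers
$0<i<n$. In positive characteristic, regular means transcendental over the prime
field.

\begin{theorem}\label{main}
Let $(\CW,\CS)$ be a right-angled Coxeter system without three pairwise commuting
simple reflections, and let $V$ be a reflection faithful representation over an
infinite field of characteristic $\neq2$. Then $[B_x]=C_x$ holds for all $x\in\CW$
if and only if the following two conditions are satisfied.
\begin{enumerate}
\item[(A)] $\alpha_r(\gamma_j)\neq0$ for each turn $r$ of each wide ray
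$(s;t_0,\dots,t_j)$.
\item[(B)] $\delta(p)\delta(p^{-1})$ is regular for each long bridge $p$.
\end{enumerate}
\end{theorem}

By \eqref{rho}, \eqref{gamma} and Definition \ref{delta}, the conditions only
involve the entries $a_{st}$. A universal system has neither wide rays nor
bridges, so the theorem contains \cite[Theorem 9.3]{Fie}.

\begin{proof}
Let $p$ be a bridge and $c=\delta(p)\delta(p^{-1})$. If $c=0$, then $\sigma_0=0$ for
$p$ or for $p^{-1}$. If $c\neq0$, then induction gives
\[
\sigma_j=\frac{\delta(p_j)\,[j+2]}{[2]\,[j+1]}.
\]
So $c$ is regular if and only if neither the sequence for $p$ nor the sequence for
$p^{-1}$ contains a zero. For a short bridge $stt'$ this always holds by Lemma
\ref{rhononzero}, since its $\sigma_j$ are the $\rho_j$ of the ray
$(e;t,t',t,\dots)$.

Suppose that all elements are good. Then (A) follows from Proposition
\ref{bridges}, and (B) follows from Proposition \ref{powers} with
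$z_0=w_{\CL(p)}$, applied to each bridge $p$.

Now assume (A) and (B). By Lemma \ref{exceptional} and Proposition \ref{bridges},
all bridges are good. By Proposition \ref{rays}, so are the ends of rays and their
inverses. We argue by induction on the length. By Lemma \ref{cut} it remains to
consider $z=x*y$, where all elements shorter than $z$, in particular $x$ and $y$,
are good, and $y$ has only one square or is a bridge. In the first case
$M_x\otimes M_y$ has class $C_z$ by \eqref{tensor} and Corollary \ref{glue}. In the
second case we remove the factors $y,y^{-1},y,\dots$ from the right end of $z$ as
long as possible. This exhibits $z$ as a member of a sequence $z_0,z_1,\dots$ as in
Proposition \ref{powers}, with $p=y^{\pm1}$ and $l(z_0)<l(z)$. Hence $z$ is good.
\end{proof}

The infinitely many conditions in the theorem follow from finitely many
conditions on absolute values.

\begin{corollary}\label{valuation}
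In the situation of Theorem \ref{main}, suppose that there are a non-archimedean
absolute value on $k$ and a real number $q>1$ such that
\begin{enumerate}
\item $|a_{st}|=q$ whenever $s$ and $t$ are linked,
\item $|a_{st}a_{s'r}+a_{sr}a_{s't}|=q^2$ whenever $\{s,s'\}$ is a pair and $r,t$ are
linked to both $s$ and $s'$ (the case $r=t$ included).
\end{enumerate}
Then Conjecture \ref{conj} holds.
\end{corollary}

\begin{proof}
Consider a wide ray. By induction, $|\rho_j|=q$ for all $j$. We claim that
$|\alpha_r(\gamma_j)|\leq q^{2j}$ for $j\geq1$ and $r\in\CS$, with equality if $r$ is
linked to all of $\CR(x_{j-1})$. For $j=1$ this follows from (1) and (2). Suppose it
holds for $j$. Then we have equality for $r=t_j$, so
\[
\beta=\alpha_{t_{j+1}}(t_j\gamma_j)
=\alpha_{t_{j+1}}(\gamma_j)-a_{t_jt_{j+1}}\alpha_{t_j}(\gamma_j)
\]
has absolute value $q^{2j+1}$. In
$\alpha_r(\gamma_{j+1})=\rho_j\alpha_r(\gamma_j)+\beta a_{t_jr}$ the first term has
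absolute value at most $q^{2j+1}$. The second has absolute value at most $q^{2j+2}$,
with equality if $r$ is linked to $t_j$. This proves the claim.

Condition (A) follows. Moreover, $|\delta(p)|=q^{2m}>1$ for each long bridge $p$.
Hence $|\sigma_j|=|\delta(p_j)|>1$ for all $j$, which gives (B).
\end{proof}

\section{Examples and counterexamples}

In this section $(\CW,\CS)$ is an arbitrary right-angled Coxeter system.

\subsection{Orthogonal representations}
Let $A=(a_{st})$ be a symmetric matrix over $k$ with $a_{ss}=2$, and with $a_{st}=0$
for each pair $\{s,t\}$. Choose a finite dimensional space $V_A$ with a
non-degenerate symmetric bilinear form and linearly independent vectors
$\alpha_s^\vee$ with Gram matrix $A$. For example, one can use the form
$\left(\begin{smallmatrix}A&1\\1&0\end{smallmatrix}\right)$. With
$\alpha_s=(\alpha_s^\vee,\cdot)$ we get an orthogonal representation of $\CW$.

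Define scalars $m_{st}(w)$ by $w-1=\sum m_{st}(w)\,\alpha_s^\vee\otimes\alpha_t$. For a
reduced expression $w=s_1\cdots s_n$ we have
\begin{equation}\label{chains}
m_{st}(w)=\sum(-1)^d\,a_{s_{i_1}s_{i_2}}\cdots a_{s_{i_{d-1}}s_{i_d}},
\end{equation}
summed over all $i_1<\dots<i_d$ with $d\geq1$, $s_{i_1}=s$ and $s_{i_d}=t$. Only
chains in the heap contribute. We say that $A$ is \emph{free of cancellation} if
$m_{st}(w)\neq0$ whenever the heap of $w$ contains elements $i\preceq j$ labelled $s$
and $t$.

The sum \eqref{chains} only depends on the interval in the heap between the first
$s$ and the last $t$, which is again the heap of a reduced word. So it suffices to
check the condition for heaps with a least element labelled $s$ and a greatest
element labelled $t$. We do so in the proof of Lemma \ref{cancel}.

\begin{lemma}\label{faithful}
If $A$ is free of cancellation, then $V_A$ is reflection faithful.
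\end{lemma}

\begin{proof}
If $s$ occurs in $w$, then $m_{ss}(w)\neq0$. So $V_A$ is faithful. Suppose that the
fixed space of $w$ is a hyperplane $\beta^\perp$. As $w$ is an isometry, we have
$w(\gamma)=\gamma+c(\beta,\gamma)\beta$ with $c\neq0$ and $2+c(\beta,\beta)=0$. So $w$
is an involution. A finite subgroup of $\CW$ is conjugate into a finite standard
parabolic subgroup (cf.~\cite{Dav}), hence $w$ is conjugate to some $w_K$. The fixed
space of $w_K$ has codimension $|K|$, so $|K|=1$.
\end{proof}

\begin{lemma}\label{cancel}
In each of the following cases $A$ is free of cancellation.
\begin{enumerate}
\item There is $r\in\CS$ such that the restriction $A'$ of $A$ to
$\CS\setminus\{r\}$ is free of cancellation, and the $a_{ru}$ with $u$ linked to $r$
are algebraically independent over the field generated by the entries of $A'$.
\item There is exactly one pair $\{r,r'\}$ in $\CS$, and the field generated by the
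entries of $A$ has a non-archimedean absolute value with the following property.
For some $1<q<q'$ and all linked $u,u'$, the value $|a_{uu'}|$ is $q'$ if
$r'\in\{u,u'\}$ and $q$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We can assume that $r$ occurs in $w$. Write $w=w_0rw_1\cdots rw_n$ in reduced
form, with no $r$ in the $w_i$. Then $w_0=e$ if and only if $s=r$, and $w_n=e$ if and
only if $t=r$. Consider \eqref{chains} as a polynomial in the $a_{ru}$. The terms of
highest possible degree come from the chains that pass through each $r$ and each
non-trivial $w_i$. Up to sign, their sum is the product of the factors
\[
\sum_um_{su}(w_0)a_{ur},\qquad
\sum_{u,u'}a_{ru}m_{uu'}(w_i)a_{u'r}\quad(0<i<n),\qquad
\sum_ua_{ru}m_{ut}(w_n).
\]
The first factor is omitted if $s=r$, and the last one if $t=r$. Each $w_i$ occurring
here contains a letter $u$ linked to $r$. The corresponding coefficient
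$m_{su}(w_0)$, $m_{uu}(w_i)$ or $m_{ut}(w_n)$ is non-zero by assumption. So all
factors are non-zero.

(2) Two occurrences of $r$, or of $r'$, are separated by a letter that is linked to
both. So the heap is a stack of levels, each of which is a single element or a
square labelled $\{r,r'\}$, and letters in consecutive levels are linked. Consider
a non-zero term in \eqref{chains}. If its chain omits levels at one end, then
filling them in adds factors of absolute value $>1$. If a step of the chain skips
levels, then filling them in replaces one factor by at least two factors of
absolute value $\geq q$, one of which is at least as large as the old factor. If
the chain meets every level and passes through $r$ in a square, then passing
through $r'$ instead increases the absolute value. So exactly one term has maximal
absolute value, and the sum is non-zero.
\end{proof}

\subsection{The generic representation}
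Let $k_0$ be a field of characteristic $\neq2$. Let the entries $a_{st}=a_{ts}$, for
$s$ and $t$ linked, be independent variables, and let $k$ be the field of rational
functions over $k_0$ in these and at least one further variable. (The latter only
ensures that $k$ is infinite.) We call $V_A$ the \emph{generic orthogonal
representation} over $k_0$.

\begin{theorem}\label{generic}
Let $(\CW,\CS)$ be two-dimensional and let $k_0$ be any field of characteristic
$\neq2$. Then the generic orthogonal representation over $k_0$ is reflection
faithful and satisfies Conjecture \ref{conj}.
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{faithful} and from Lemma \ref{cancel}, (1),
by adding one generator at a time. For the second one apply Corollary
\ref{valuation} to the absolute value $|f|=2^{\deg f}$. The expression in its
condition (2) is a non-zero polynomial of degree two, as $2\neq0$ in $k_0$.
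\end{proof}

\subsection{Counterexamples in characteristic zero}

\begin{theorem}\label{counter}
Let $\CS=\{s,s',t,r\}$, where $\{s,s'\}$ is the only pair, and let $k$ be any field
of characteristic zero. Let $\CW$ act on $k^4$ by the orthogonal reflections along
the standard basis vectors for the Gram matrix
\[
A=\begin{pmatrix}
2&0&1/3&1/3\\
0&2&1/9&-1/9\\
1/3&1/9&2&1/3\\
1/3&-1/9&1/3&2
\end{pmatrix}.
\]
This representation is reflection faithful, and $[B_x]\neq C_x$ for $x=ss'trs's$.
\end{theorem}

\begin{proof}
The matrix is strictly diagonally dominant, hence invertible. Lemma \ref{cancel},
(2), applies to the $3$-adic absolute value, with $q=3$ and $q'=9$. So the
representation is reflection faithful. The letter $r$ is a turn of the wide ray
$(s;s',t)$, and
\[
\alpha_r(\gamma_1)=a_{s't}a_{sr}+a_{st}a_{s'r}=\tfrac1{27}-\tfrac1{27}=0.
\]
By Proposition \ref{bridges}, $x$ is not good.
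\end{proof}

The next proof shows that condition (B) can fail as well, and that this happens
already in rank three.

\begin{theorem}\label{converse}
Let $(\CW,\CS)$ be a right-angled Coxeter system, and let $k=\mathbb R$ or
$k=\mathbb C$. Then Conjecture \ref{conj} holds for all reflection faithful
representations over $k$ if and only if $(\CW,\CS)$ is a direct product of
universal Coxeter systems.
\end{theorem}

\begin{proof}
Suppose that $\CW$ is such a product, and write $x=y_1\cdots y_n$ accordingly. Each
$y_i$ is good by Fiebig's theorem, and $B_{y_1}\otimes_S\dots\otimes_SB_{y_n}$ has
class $C_{y_1}\cdots C_{y_n}=C_x$.

Otherwise the relation of being equal or linked is not transitive. So there are a
pair $\{s,s'\}$ and $t\in\CS$ linked to both. Set
\[
a_{st}=\sqrt{1+2^{-1/3}},\qquad a_{s't}=\sqrt{1+2^{-2/3}},
\]
and choose algebraically independent real numbers for all other entries of $A$
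that belong to linked letters, subject to symmetry. For any extension of the
$2$-adic absolute value to $\mathbb Q(a_{st},a_{s't})$ we have $|a_{st}|=2^{1/6}$ and
$|a_{s't}|=2^{1/3}$. By part (2) and then part (1) of Lemma \ref{cancel}, $V_A$ is
reflection faithful.

In the two-dimensional parabolic subgroup generated by $s,s',t$ consider the long
bridge $p=ss'ts's=p^{-1}$. It is not exceptional. With $a=a_{s't}$ and $c=a_{st}$,
its ray $(s;s',t,s')$ has
\[
\gamma_1=a\alpha_s^\vee+c\alpha_{s'}^\vee,\qquad
\gamma_2=(a-a^{-1})\gamma_1+2c(1-a^2)\alpha_t^\vee.
\]
Hence $\delta(p)=\alpha_s(\gamma_2)=-2(a^2-1)(c^2-1)=-1$. So
$\delta(p)\delta(p^{-1})=1$. This number is not regular, as $[3]=0$. By Theorem
\ref{main} the conjecture fails for the subgroup, and hence for $\CW$.
\end{proof}

\subsection{Higher dimensions}
In no odd characteristic does Theorem \ref{generic} extend to all right-angled
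systems.

\begin{proposition}\label{high}
Let $k$ have characteristic $\ell>2$, and let $n=2m+1$ be so large that
$2^n>\ell\binom nm$. Suppose that $I\subset\CS$ consists of $n$ commuting elements and
that $t\in\CS$ is linked to all of them. Then $x=w_Itw_I$ is not good for any
reflection faithful representation over $k$.
\end{proposition}

\begin{proof}
Let $Y$ be $B_t$, considered as a bimodule of type $(I,I)$. Its class is
\[
C_{w_I}C_tC_{w_I}=C_{w_I}\T_tC_{w_I}+v(v+v^{-1})^nC_{w_I}=C_x+hC_{w_I},
\]
where $h$ is the self-dual Laurent polynomial congruent to $v(v+v^{-1})^n$ modulo
$v\DZ[v]$. The last equality follows from (H3). We have $h(1)=2^n-\binom nm$. Suppose
that $x$ is good. Restricting $Y^\sharp$ and using the Krull--Schmidt theorem, we
see that $Y$ is the direct sum of $M_x$ and $h(1)$ shifted copies of $S^I$.

The reflection $t$ does not fix $S^I$ pointwise. So each map $S^I\to Y$ takes values
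in $(B_t)_Q^e$, and hence sends $1$ to $f\sum g\otimes g^\vee$ for some $f\in S$. Each
map $Y\to S^I$ is the composition of $\partial_I$ with a map $B_t\to S$ of
$S^I$-$S$-bimodules. The latter kills $(B_t)_Q^t$, so it is the multiplication map
times some $f'\in S$. The composition of the two maps is $\partial_I(ff'\alpha_t)$.
Therefore $h(1)$ is at most the rank of multiplication by $\alpha_t$ on
$S/S^I_+S$.

This algebra has dimension $2^n$ and is generated by the $\alpha_s$ with $s\in I$,
whose squares vanish in it. So $\alpha_t^\ell$ vanishes in it as well, and the
kernel of $\alpha_t$ has dimension at least $2^n/\ell>\binom nm$. This is a
contradiction.
\end{proof}

\begin{thebibliography}{Wen}

\bibitem[Cas]{Cas} M.~Caspers, \emph{Absence of Cartan subalgebras for
right-angled Hecke von Neumann algebras}, arXiv:1601.00593.

\bibitem[Dav]{Dav} M.~Davis, \emph{The geometry and topology of Coxeter groups},
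Princeton University Press, 2008.

\bibitem[Dy]{Dy} M.~Dyer, \emph{On some generalisations of the Kazhdan--Lusztig
polynomials for ``universal'' Coxeter systems}, J.~Algebra \textbf{116} (1988).

\bibitem[EL]{EL} B.~Elias and N.~Libedinsky, \emph{Indecomposable Soergel
bimodules for universal Coxeter groups}, with an appendix by B.~Webster,
arXiv:1401.2467.

\bibitem[ET]{ET} B.~Elias and K.~P.~Thomas, \emph{Quantum Satake in type $A$: the
general and generic case}, arXiv:2609.23253.

\bibitem[EW]{EW} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel
bimodules}, Ann.~of Math. \textbf{180} (2014).

\bibitem[Fie]{Fie} P.~Fiebig, \emph{The combinatorics of Coxeter categories},
Trans.~Amer.~Math.~Soc. \textbf{360} (2008). Numbering as in the arXiv version.

\bibitem[Gao]{Gao} J.~Gao, \emph{The lowest two-sided cell of weighted Coxeter
groups of rank 3}, arXiv:1901.00161.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter
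groups and Hecke algebras}, Invent.~Math. \textbf{53} (1979).

\bibitem[Soe]{Soe} W.~Soergel, \emph{Kazhdan-Lusztig-Polynome und unzerlegbare
Bimoduln \"uber Polynomringen}, J.~Inst.~Math.~Jussieu \textbf{6} (2007),
arXiv:math/0403496.

\bibitem[Ste]{Ste} J.~Stembridge, \emph{On the fully commutative elements of
Coxeter groups}, J.~Algebraic Combin. \textbf{5} (1996).

\bibitem[Wen]{Wen} H.~Wenzl, \emph{On sequences of projections},
C.~R.~Math.~Rep.~Acad.~Sci.~Canada \textbf{9} (1987).

\bibitem[Wil]{Wil} G.~Williamson, \emph{Singular Soergel bimodules},
Int.~Math.~Res.~Not. (2011), arXiv:1010.1283.

\bibitem[Xie]{Xie} X.~Xie, \emph{The lowest two-sided cell of a Coxeter group
with complete graph}, J.~Algebra \textbf{489} (2017).

\end{thebibliography}

\end{document}
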